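\documentclass{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\arr}{\longrightarrow}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rel}{{\mathcal R}}
\newcommand{\urel}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\title{A Finitely Presented Group of Slow Subgroup Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We construct a finitely presented group whose finite quotients are
  governed by an iterated wreath product of alternating groups of
  rapidly increasing degrees.

  We then show that its subgroup growth has type
  $n^{\log n/(\log\log n)^2}$. The gap between polynomial growth and
  $n^{\log n/\log\log n}$, which holds for linear groups, therefore
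  fails for finitely presented groups.
\end{abstract}
\maketitle

\section{Introduction}
The subgroup growth of a finitely generated group $\Gamma$ is the
behaviour of the number $s_n(\Gamma)$ of its subgroups of index at most
$n$ (see~\cite{ls}). It has \emph{type} $\psi$ if there are constants
$c,c'>0$ such that $s_n(\Gamma)\le\psi(n)^{c'}$ for all large $n$ and
$s_n(\Gamma)\ge\psi(n)^c$ for infinitely many $n$.

For finitely generated linear groups there is a gap: their subgroup
growth is either polynomial or at least of type $n^{\log n/\log\log n}$.
For arbitrary finitely generated groups there is no such gap. Which
types occur for finitely presented groups is among the open problems
collected by Lubotzky and Segal in~\cite{ls}. As far as we know, no
finitely presented group has been found inside the linear gap.

In this paper we construct one. It is a finitely presented group
$\Gamma$, accompanied by a sequence of alternating groups
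$T_j=\Alt(d_j)$ with $\log d_{j+1}\sim d_j$, such that
\begin{itemize}
\item every iterated wreath product $T_J\wr\dots\wr T_1$ is a quotient
  of $\Gamma$, and every finite quotient of $\Gamma$ is a quotient of an
  iterated wreath product of the double covers of these groups
  (Proposition~\ref{pr:onto} and Theorem~\ref{th:quotients});
\item the subgroup growth of $\Gamma$ has type
  $n^{\log n/(\log\log n)^2}$ (Theorem~\ref{th:main}).
\end{itemize}
Subgroup growth depends only on finite quotients, and we make no claim
that $\Gamma$ is residually finite. Nor do we determine all the types
that finitely presented groups can have.

The earlier results closest to ours are the following.
\begin{itemize}
\item Lubotzky~\cite{lub} proved the linear gap in characteristic $0$,
  and showed that $\mathrm{SL}_3(\mathbb Z)$ has type
  $n^{\log n/\log\log n}$. Positive characteristic is treated
  in~\cite{alp}.
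\item Lubotzky, Pyber and Shalev~\cite{lps} found finitely generated
  groups of type $n^{\log n/(\log\log n)^2}$, using direct products of
  alternating groups.
\item Segal~\cite{segal} found finitely generated groups of arbitrarily
  slow non-polynomial subgroup growth, using actions on rooted trees.
\end{itemize}
Neither of the last two constructions supplies a finite presentation.

Our method comes from the work of Bartholdi and Nekrashevych~\cite{bn}
on iterated monodromy groups of quadratic polynomials. Following
Lysionok~\cite{lys} (see also~\cite{bar}), they describe a group by a
wreath recursion and find a substitution $\varphi$ that moves each
generator one level down the tree. The relations of the group are then
the images of finitely many words under all powers of $\varphi$. We
keep the recursion and the substitution, and add two devices. First, one
relation $u^M=1$ has among its restrictions both itself and the
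relations that describe the recursion; this makes their images under
$\varphi$ redundant, up to central elements. Second, a fixed finite set
of relations produces an alternating group of exponentially larger
degree from a given one, so that the alphabet can grow from level to
level.

Several other ideas are borrowed. Self-description goes back to Kleene's
recursion theorem, and our use of it is analogous to the fixed-point
tilings of~\cite{drs}. Directed copies of perfect groups, and
commutators supported at a single vertex, are used as
in~\cite{neumann,segal}. The passage from a $2$-transitive group to an
alternating group through Carmichael's presentation is taken
from~\cite{gkkl}. Arguments with an element conjugate to its square go
back to Higman~\cite{higman}, and the counting of subgroups is in the
spirit of~\cite{lps}.

After some recollections in \S\ref{ss:prelim}, we build the tower of
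alternating groups in \S\ref{ss:tower}. The group $\Gamma$ and its
finite quotients are the subject of \S\ref{ss:gamma}, and its subgroups
are counted in \S\ref{ss:growth}.

\subsection{Notation}
All actions are right actions, with $a^b=b^{-1}ab$ and
$[a,b]=a^{-1}a^b$. Logarithms are to base $2$, and $Z(E)$ is the centre
of $E$. If $\Delta\subset X$, we view $\Alt(\Delta)$ as a subgroup of
$\Alt(X)$.

A \emph{marking} of a group by a set of symbols $\Sigma$ assigns an
element of the group to each symbol; we use the same letter for a word
and for its value. Suppose that $B$ and $E$ are both marked by $\Sigma$,
and that $\Sigma$ generates $B$. We say that $\Sigma$ \emph{satisfies
the relations of $B$} in $E$ if some homomorphism $B\to E$ respects the
markings. For finite $B$ and $\Sigma$, this amounts to finitely many
relations.

\section{Wreath products and alternating groups}\label{ss:prelim}

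\subsection{Wreath recursions}
Let a group $T$ act on a finite set $X$, not necessarily faithfully, and
put $F\wr T=F^X\rtimes T$. The coordinates of $w=(w_y)_{y\in X}\,a$ are
its \emph{restrictions} $w|_y=w_y$. They multiply by the rule
$(ww')|_y=w|_y\,w'|_{ya}$. For $w\in F$, let $\eps_y(w)\in F^X$ have
coordinate $w$ at $y$ and $1$ elsewhere, so that
$\eps_y(w)^a=\eps_{ya}(w)$.

If $T_j$ acts on $X_j$, then a sequence of \emph{wreath recursions}
$\Psi_j:F\to F\wr T_j$ defines, for each $j$, an action of $F$ on the
rooted tree with levels $X_j\times\dots\times X_J$, $J\ge j$.

\begin{lemma}\label{lem:wreath}
  Let $T$ be $2$-transitive on $X$, and let $x\in X$ and $\kappa\in T$
  satisfy $x\kappa\ne x$. Suppose we are given homomorphisms $T\to E$
  and $\varphi:F\to E$ such that $\varphi(F)$ commutes with the
  stabilizer $T_x$ and with $\varphi(F)^\kappa$. Then $T\to E$ extends
  to a homomorphism $\chi:F\wr T\to E$ with $\chi\circ\eps_x=\varphi$.
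\end{lemma}
\begin{proof}
  The map $w\mapsto\varphi(w)^a$ depends only on the point $xa$. By
  $2$-transitivity, the maps belonging to distinct points have commuting
  images.
\end{proof}

\subsection{Perfect groups}
A group $W$ is \emph{superperfect} if
$H_1(W,\mathbb Z)=H_2(W,\mathbb Z)=0$. We use the following standard
facts.
\begin{itemize}
\item[(P1)] If $E$ is perfect, then $E/Z(E)$ has trivial centre
  (Gr\"un's lemma).
\item[(P2)] If $E$ is perfect and $W$ is superperfect, then every
  epimorphism $W\to E/Z(E)$ lifts to an epimorphism $W\to E$.
\item[(P3)] If $F$ and $T$ are superperfect, so is $F\wr T$, by the
  K\"unneth formula and the Hochschild--Serre spectral sequence.
\item[(P4)] For $d\ge8$, the group $\Alt(d)$ has a superperfect central
  extension with kernel of order $2$, its \emph{double cover} (Schur).
\end{itemize}

\subsection{Alternating groups}
Alternating groups on sets of at least three points generate the
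alternating group on the union of these sets, provided that the sets
form a connected hypergraph. If $X$ contains two distinguished points
$\infty,\infty'$, we put $X^\circ=X\setminus\{\infty,\infty'\}$, and
write $\omega_z$ for the $3$-cycle $(\infty,\infty',z)$, $z\in X^\circ$.

\begin{theorem}[Carmichael~\cite{carm}]\label{th:carm}
  The group $\Alt(X)$ is presented by the generators $\omega_z$,
  $z\in X^\circ$, and the relations
  $\omega_z^3=(\omega_z\omega_{z'})^2=1$ for $z\ne z'$.
\end{theorem}

\begin{lemma}\label{lem:six}
  Let $o=(1,2)(3,4)\in\Alt(5)$ and $r\ge8$. Every element of $\Alt(r)$
  has the form $\psi_1(o)\cdots\psi_6(o)$ for some homomorphisms
  $\psi_i:\Alt(5)\to\Alt(r)$.
\end{lemma}
\begin{proof}
  A product of $2k$ disjoint transpositions with $5k\le r$ is the image
  of $o$ under a diagonal action. Splitting it in halves, we see that
  every even involution is a product of two such images.

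  Any permutation is a product $j_1j_2$ with $j_1^2=j_2^2=1$, so we are
  done if $j_1$ and $j_2$ are even. Otherwise write
  $j_1=j_1'\tau_1$ and $j_2=\tau_2j_2'$, where $\tau_i$ is one of the
  transpositions of $j_i$. Then
  $j_1j_2=j_1'(\tau_1\tau_3)(\tau_3\tau_2)j_2'$ for a transposition
  $\tau_3$ disjoint from $\tau_1$ and $\tau_2$.
\end{proof}

\section{The groups $B_j$}\label{ss:tower}
Put $Q=\{1,\dots,6\}$ and, for $m\ge4$,
\[Z(m)=\big(Q\times\{0,\dots,2^m-1\}\big)\cup\{\infty,\infty'\}.\]
Define $m_0=4$ and $m_{j+1}=|Z(m_j)|=6\cdot2^{m_j}+2$, and set
$Z_j=Z(m_j)$ and $B_j=\Alt(Z_j)$. We show that one finite set of
relations, independent of $j$, leads from $B_j$ to $B_{j+1}$.

\subsection{Generators}
The group $K=\Alt(Q)$ acts on the first coordinate of $Z(m)^\circ$. The
group $P=\Alt(Z(4))$ acts on the subset $Z(4)$ of $Z(m)$. Consider also
the cycles
\[\rho_q=\big((q,1),(q,2),\dots,(q,2^m-1)\big),\qquad q\in Q,\]
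which have odd length, and put $\delta=\rho_1\rho_2^{-1}$. Every $B_j$
is thus marked by the same finite set
\[C=\{\delta\}\sqcup K\sqcup P.\]
The permutation
$\theta=\rho_1\rho_2^{-1}\rho_3\rho_4^{-1}\rho_5\rho_6^{-1}$ is a
product of three $K$-conjugates of $\delta$, so it is given by a fixed
word over $C$. It fixes $\infty$, $\infty'$ and the points
$y_i=(i+1,0)$, $0\le i\le5$.

\begin{lemma}\label{lem:stab}
  If $\Delta\subset\{y_0,\dots,y_3,\infty,\infty'\}$, then
  $\Alt(Z_j\setminus\Delta)$ is generated by $\theta$ and
  $\Alt(Z(4)\setminus\Delta)$. In particular, $C$ generates $B_j$.
\end{lemma}
\begin{proof}
  The images of $Z(4)\setminus\Delta$ under the powers of $\theta$ all
  contain $y_4$, and they cover $Z_j\setminus\Delta$.
\end{proof}

The cycle
$\pi=\big(y_0,\dots,y_5,\infty,\infty',(1,1),\dots,(6,1)\big)$, of
length $14$, meets each orbit of $\theta$ once. Hence $\theta\pi$ is a
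single cycle on $Z_j$. We number the points of $Z_j$ along it as
$0,\dots,m_{j+1}-1$, so that $y_i$ gets the number $i$.

The points of $Z_j$ now index the binary digits of the second coordinate
in $Z_{j+1}^\circ$. Permuting these digits gives an embedding
\[\iota:B_j\arr B_{j+1}.\]
The group $L=\Alt(Z(4)^\circ)$ acts on $Z_{j+1}^\circ$ through the first
coordinate and the four lowest digits, leaving the other digits
unchanged. With $\rho=\rho_1$, we have now marked every $B_j$, $j\ge1$,
by the finite set
\[\Sigma_B=C\sqcup\iota C\sqcup L\sqcup\{\rho\}.\]

\subsection{Relations}
Let $f\in L$ change the digit $0$, let $\xi\in L$ exchange the digits
$0$ and $1$, and let $g\in L$ be the cycle $((1,4),(1,8),(1,12))$. Let
$\nu=((1,0),(1,2))\,((1,1),(1,3))\in P$. Fix $k_q\in K$ taking $1$ to
$q$, with $k_1=1$, and $b_0\in P$ taking $y_0$ to $y_4$. Define the
words
\[\rho_q=\rho^{k_q},\qquad f'=f^{\iota(b_0)},\qquad
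h=\iota\big(\theta\cdot\pi(y_0,y_1)\big)\,\xi.\]
Here $\pi(y_0,y_1)$, the product of $\pi$ and a transposition, belongs
to $P$. The element $h$ shifts the digits cyclically. So, on
$Q\times\{1,\dots,2^{m_j}-1\}$, it multiplies the second coordinate by
$2$ modulo $2^{m_j}-1$.

Let $\urel$ be the following finite set of relations over $\Sigma_B$.
\begin{itemize}
\item[(U1)] The multiplication tables of $P$ and $L$ hold, and
  $\delta=\rho_1\rho_2^{-1}$. Each $k\in K$, and each $\iota(b)$ with
  $b\in\Alt(\{y_0,\dots,y_3\})$, equals the element of $L$ that has the
  same action.
\item[(U2)] The element $f$ commutes with
  $\iota\Alt(Z(4)\setminus\{y_0\})$. The group $L$ commutes with $f'$,
  with $\iota(\theta)$, and with
  $\iota\Alt(Z(4)\setminus\{y_0,\dots,y_3\})$.
\item[(U3)] The set $\iota C$ commutes with $\omega_{(q,0)}$ for
  $q\in Q$, and $\omega_z^l=\omega_{zl}$ for $z\in Z(4)^\circ$ and
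  $l\in L$.
\item[(U4)] We have $\omega_z^\rho=\omega_{z\rho}$ for
  $z\in Q\times\{0,1\}$, and $[\rho,\rho_q]=1$ for $q\in Q$.
\item[(U5)] We have $\rho^h=\rho^2$, \ $f\rho^2f=\rho^2\nu$, and
  $g^\rho=g^f$.
\end{itemize}

\begin{lemma}\label{lem:U}
  The relations $\urel$ hold in $B_j$ for all $j\ge1$. For each
  $s\in\Sigma_B$ there is a product of commutators $c_s$ in the free
  group on $\Sigma_B$ such that $s=c_s$ in every $B_j$, $j\ge1$.
\end{lemma}
\begin{proof}
  The only relation that needs a computation is $f\rho^2f=\rho^2\nu$.
  Both sides are supported on $\{1\}\times\{0,\dots,2^m-1\}$, where
  $m=m_j$. There both act by
  \[0\mapsto2,\quad 1\mapsto1,\quad 2^m-2\mapsto3,\quad 2^m-1\mapsto0,
  \quad\text{and }x\mapsto x+2\text{ otherwise}.\]

  The groups $K$, $P$ and $L$ are perfect, which provides $c_s$ for
  their elements. We have $\delta=[k,\delta^{k'}]$ for $k=(1,2)(4,5)$
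  and $k'=(2,3)(4,5)$. Thus $c_s$ is a word over $C$ when $s\in C$, and
  we may take $c_{\iota s}=\iota(c_s)$. Finally, $\rho=[\rho,h]$.
\end{proof}

\subsection{Relative presentation}
\begin{proposition}\label{pr:tower}
  Let $E$ be a finite group marked by $\Sigma_B$, in which $\urel$
  holds. Suppose that $s\mapsto\iota s$, for $s\in C$, extends to a
  homomorphism $\iota:B_j\to E$. Then $\Sigma_B$ satisfies the relations
  of $B_{j+1}$ in $E$.
\end{proposition}
\begin{proof}
  We may assume that $\Sigma_B$ generates $E$. We first construct
  elements $\omega_z\in E$ for all $z\in Z_{j+1}^\circ$.

  By (U2) and Lemma~\ref{lem:stab}, the element $f$ commutes with
  $\iota\Alt(Z_j\setminus\{y_0\})$. So $f_y=f^{\iota(b)}$, where
  $y_0b=y$, is well defined for $y\in Z_j$. By (U1), the elements
  $f_{y_0},\dots,f_{y_3}$ are the digit changes in $L$. As $B_j$ is
  $2$-transitive, all the $f_y$ commute with one another and have
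  trivial squares. By (U2) and Lemma~\ref{lem:stab}, the group $L$
  commutes with $f_y$ for $y\notin\{y_0,\dots,y_3\}$.

  Let $\omega_{(q,x)}$ be the conjugate of $\omega_{(q,0)}$ by the
  product of the $f_y$ over the non-zero digits $y$ of $x$. By (U3),
  this agrees with the given element of $P$ when $x<16$. Call a word $w$
  \emph{correct} if $\omega_z^w=\omega_{zw}$ in $E$ for all
  $z\in Z_{j+1}^\circ$, where $zw$ is computed in $B_{j+1}$. By (U3) and
  the preceding paragraph, all words over $\iota C\sqcup L$ are correct.

  These words realize every affine transformation over $\mathbb F_2$ of
  the vector of digits, since $L$ contains a digit change and an
  elementary transvection. They can therefore move any two points of
  $Z_{j+1}^\circ$ into $Z(4)^\circ$. Hence Carmichael's relations for
  all the $\omega_z$ follow from the table of $P$. By
  Theorem~\ref{th:carm} we get a homomorphism from $B_{j+1}$ onto
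  $N=\langle\omega_z:z\in Z_{j+1}^\circ\rangle$, which respects the
  marking by $P$. In particular $\nu$ is correct.

  Next we show that $\rho$ is correct. Write $\omega_x$ for
  $\omega_{(1,x)}$. We prove $\omega_x^\rho=\omega_{x\rho}$ by induction
  on $x$, the cases $x=0,1$ being in (U4). If $x\ge2$ is even, then
  $\omega_x=\omega_{x-2}^{f\rho}$, so (U5) gives
  \[\omega_x^\rho=\omega_{x-2}^{f\rho^2}=\omega_{x-2}^{\rho^2\nu f}.\]
  If $x\ge3$ is odd, then $\omega_x=\omega_{x-1}^\rho$, so
  \[\omega_x^\rho=\omega_{x-1}^{h^{-1}\rho h}=\omega_{(x-1)/2}^{\rho h}.\]
  In both right-hand sides, $\rho$ is applied only at points smaller
  than $x$, and the other letters are correct. Since (U5) holds in
  $B_{j+1}$, both are equal to $\omega_{x\rho}$.

  Conjugating by $k_q$, we obtain that the $\omega_{(q,x)}$ with $x\ge1$
  are conjugates of $\omega_{(q,1)}$ by powers of $\rho_q$. By (U4),
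  $\rho$ commutes with $\omega_{(q,x)}$ for all $q\ne1$ and all $x$.
  Thus $\rho$ is correct, and $N$ is normal in $E$.

  Now consider $E/N$. There $\nu=1$, so $f$ commutes with $\rho^2$. The
  order $k$ of $\rho$ is finite, and it is odd because $\rho$ is
  conjugate to $\rho^2$. Hence $f$ commutes with $\rho$, and
  $f=(\rho f)^k$. But $\rho f$ commutes with $g$ by (U5), so $[f,g]=1$.
  Since $[f,g]\ne1$ in the simple group $L$, the image of $L$ in $E/N$
  is trivial. By (U1) and the simplicity of $B_j$, so is that of
  $\iota(B_j)$. Then $h=1$, whence $\rho=1$. Therefore $E=N$.

  So $E$ is either trivial or isomorphic to $B_{j+1}$. In the second
  case, every symbol acts by conjugation on the $\omega_z$ as its value
  in $B_{j+1}$ does. It equals that value, since $B_{j+1}$ has trivial
  centre.
\end{proof}

\section{The groups $\Gamma_j$}\label{ss:gamma}
The order of the definitions in this section matters. We first write
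down a set of words $\rel$, in which some permutations appear only by
name. Then we choose these permutations so that they encode $\rel$.

Let $\Sigma_A$ be the disjoint union of $66$ copies of $\Alt(5)$, viewed
as a set of symbols. Divide the copies into eleven families of six. The
products of the elements $o$ over these families are eleven words, which
we name
\[\kappa,\ \tau,\ \sigma,\ \alpha,\ \alpha',\ \beta,\ \gamma,\
a_1,\ a_2,\ a_3,\ a_4.\]
Put $\Sigma=\Sigma_A\sqcup\Sigma_B$, and let $\tilde\Sigma$ be a second
copy of $\Sigma$. A word $w$ over $\Sigma$ has a copy $\tilde w$ over
$\tilde\Sigma$. Let $F$ be the free group on
\[S=\Sigma\sqcup\tilde\Sigma\sqcup\{t\},\]
and put $u=t\sigma$. We set $\iota s=s$ for $s\in\Sigma_A$.

\subsection{Endomorphisms}
We attach to each $s\in S$ a product of commutators $c_s$. For
$s\in\Sigma_B$ it is given by Lemma~\ref{lem:U}. For $s\in\Sigma_A$ it
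is an expression for $s$ in its own copy of $\Alt(5)$. Finally,
$c_{\tilde s}=\widetilde{c_s}$ and $c_t=[\alpha,t^{\alpha'}]$.

List the elements of $S^{\pm1}\cup\{u^{\pm1}\}$ as $v_1,\dots,v_p$, and
put $v_0=v_{p+1}=1$. Define endomorphisms $\mu$ and $\varphi$ of $F$ on
the generators $s\in S$ by
\begin{equation}\label{eq:phi}
  \mu(s)=t^{\beta^{-i}}\ \text{ if }s=v_i,\qquad
  \varphi(s)=\prod_k\big[\mu(w_k),\mu(w_k')^\gamma\big]
  \ \text{ if }c_s=\prod_k[w_k,w_k'].
\end{equation}

\subsection{Presentation}
Let $\rel\subset F$ be the finite set of relators expressing the
following conditions, where $s$ and $s'$ range over $S$ in (R1), (R3)
and (R4).
\begin{itemize}
\item[(R1)] We have $s=c_s$, and $\urel$ holds over $\Sigma_B$ and over
  $\tilde\Sigma_B$.
\item[(R2)] The elements $a_1,a_2$ commute with $\omega_{y_0}$. The
  element $\theta$ and the subgroup $\Alt(Z(4)^\circ)$ of $P$ commute
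  with $a_1,a_2,\tau$. Moreover $(\tau\omega_{y_0})^2=1$.
\item[(R3)] The element $\varphi(s)$ commutes with $a_3,a_4$, with
  $\Sigma_B$, and with $\varphi(s')^\kappa$.
\item[(R4)] The element $t$ commutes with $\tau$, with $\Sigma_B$, and
  with $\varphi(s)$, and
  \[t^\kappa=t\prod_{i=1}^{p+1}\varphi(v_i^{-1}v_{i-1})^{\beta^i}.\]
\item[(R5)] We have
  $\tilde s=\varphi(\widetilde{\iota s})\,\varphi(\iota s)^\kappa$ for
  $s\in\Sigma_A\sqcup C$.
\end{itemize}
Fix an odd integer $M$ greater than the lengths of all these relators.

We now construct a finite set $Y$ of letters $y$, with labels
$\ell(y)\in\{1,v_1,\dots,v_p\}$. For each relator $s_1\cdots s_k$ in
$\rel$, with $s_i\in S^{\pm1}$, take a cyclically ordered \emph{ring} of
$M$ letters labelled $s_1,\dots,s_k,1,\dots,1$. Take one more letter,
labelled $u$. Give each letter $y$ taken so far two companions $y'$ and
$y''$, labelled $\ell(y)^{-1}$ and $1$. Each $v_i$ now occurs as a
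label, because of the relators $s^{-1}c_s$.

Add \emph{spare} letters labelled $1$, so that they make up more than
three quarters of $Y$ and $r=|Y|$ is odd. Enumerate
$Y=\{e_0,\dots,e_{r-1}\}$ as follows. First come five spare letters,
then all letters labelled $v_1$, then all those labelled $v_2$, and so
on up to $v_p$, and then the rest. Let $x_i$ be the first letter
labelled $v_i$, and let $x_{p+1}$ be the successor of the last letter
labelled $v_p$. Put
\[\infty=e_2,\qquad\infty'=e_3,\qquad
D=\{e_0,x_{p+1}\}\cup\{y:\ell(y)\ne1\}.\]

The eleven names receive the following values in $A=\Alt(Y)$.
\begin{itemize}
\item $\kappa=(e_0,e_1,\dots,e_{r-1})$ and $\tau=(e_2,e_3,e_4)$. These
  two generate $A$.
\item $\sigma$ rotates each ring one step forwards, and the companions
  $y'$ of its letters one step backwards. It fixes all other letters.
\item $\alpha$ exchanges each $y$ with $y'$, and $\alpha'$ exchanges
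  each $y'$ with $y''$.
\item $\beta=(e_0,x_1,\dots,x_{p+1})$.
\item $\gamma$ is an even permutation fixing $e_0$, with
  $D\cap D\gamma=\{e_0\}$.
\item $a_1,a_2$ generate $\Alt(Y^\circ)$, and $a_3,a_4$ generate
  $\Alt(Y\setminus\{e_0\})$.
\end{itemize}
If $\alpha$, $\alpha'$ or $\beta$ is odd, we multiply it by a
transposition of two spare letters outside $D$. By Lemma~\ref{lem:six},
there is a marking of $A$ by $\Sigma_A$ that is a homomorphism on each
copy of $\Alt(5)$ and gives these values to the eleven words. Fix such a
marking.

\begin{defi}
  For $j\ge1$, the group $\Gamma_j$ is generated by $S$, subject to
  \begin{itemize}
  \item the relators $\rel$ and $u^M$;
  \item the relations of $A$, over $\Sigma_A$ and over $\tilde\Sigma_A$;
  \item the relations of $B_j$, over $\Sigma_B$ and over
    $\tilde\Sigma_B$.
  \end{itemize}
  We put $\Gamma=\Gamma_1$.
\end{defi}
Each $\Gamma_j$ is finitely presented, and it is perfect by (R1).

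\subsection{Wreath recursion}
Let $X_j=Y\cup Z_j$, where $Y\cap Z_j=\{\infty,\infty'\}$, and extend
$\ell$ to $X_j$ by $1$. Put $d_j=|X_j|$ and $T_j=\Alt(X_j)$, so that
$T_j$ is generated by $A$ and $B_j$. Define $\Psi_j:F\to F\wr T_j$ by
sending each $s\in\Sigma$ to its value in $T_j$, and by
\[\Psi_j(t)=(\ell(y))_{y\in X_j},\qquad
\Psi_j(\tilde s)=\eps_{e_0}(\widetilde{\iota w_s})\,
\eps_{e_1}(\iota w_s).\]
Here $w_s=s$ for $s\in\Sigma_A\sqcup C$. For the other $s\in\Sigma_B$,
we let $w_s$ be a word over $C$ that represents $s$ in $B_j$.

\begin{lemma}\label{lem:psi}
  The following statements hold in $F\wr T_j$.
  \begin{enumerate}
  \item $\Psi_j(c_t)=\Psi_j(t)$, and
    $\Psi_j(\varphi(s))=\eps_{e_0}(c_s)$ for $s\in S$.
  \item $\Psi_j(t)$ commutes with $\tau$, $B_j$ and $\eps_{e_0}(F)$, and
    \[\Psi_j(t)^\kappa=\Psi_j(t)\prod_{i=1}^{p+1}
    \eps_{e_0}(v_i^{-1}v_{i-1})^{\beta^i}.\]
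  \item $\Psi_j(u^M)$ belongs to $F^{X_j}$. Each of its non-trivial
    restrictions is conjugate to an element of $\rel\cup\{u^M\}$ or to
    its inverse. Every element of $\rel\cup\{u^M\}$ occurs as a
    restriction.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) On a triple $(y,y',y'')$ with $\ell(y)=v$, the elements $t$,
  $t^{\alpha'}$ and $t^{\alpha'\alpha}$ have the restrictions
  $(v,v^{-1},1)$, $(v,1,v^{-1})$ and $(1,v,v^{-1})$. This proves the
  first equality, since $c_t=(t^{\alpha'\alpha})^{-1}t^{\alpha'}$.

  We have $e_0\beta^i=x_i$ and $D\beta=D$. So $\Psi_j(\mu(w))$ is an
  element of $F^{X_j}$ supported on $D$, whose restriction at $e_0$ is
  $w$. As $D\cap D\gamma=\{e_0\}$, it follows that
  $\Psi_j([\mu(w),\mu(w')^\gamma])=\eps_{e_0}([w,w'])$.

  (2) The letters with non-trivial label are different from $e_0$, and
  are fixed by $\tau$ and $B_j$. The restriction of
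  $\Psi_j(t)^{-1}\Psi_j(t)^\kappa$ at $e_k$ is
  $\ell(e_k)^{-1}\ell(e_{k-1})$. This is $v_i^{-1}v_{i-1}$ if $e_k=x_i$,
  and is trivial otherwise.

  (3) We have $\sigma^M=1$, and the restriction at $y$ is
  $\ell(y)\ell(y\sigma)\cdots\ell(y\sigma^{M-1})$. At the first letter
  of a ring this is the corresponding relator, and at the other letters
  of the ring it is a cyclic conjugate of that relator. At their
  companions $y'$ it is the inverse of such a conjugate. At the letters
  labelled $u^{\pm1}$ it is $u^{\pm M}$, and elsewhere it is trivial.
\end{proof}

\begin{proposition}\label{pr:onto}
  The group $\Gamma$ maps onto $W_J=T_J\wr\dots\wr T_1$ for every $J$.
\end{proposition}
\begin{proof}
  Let $G_j$ be the group of tree automorphisms that is the image of $F$
  under the action defined by $\Psi_j,\Psi_{j+1},\dots$. Thus
  $G_j\le G_{j+1}\wr T_j$. We check that $G_j$ is a quotient of
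  $\Gamma_j$.

  The relations of $A$ and $B_j$ over $\Sigma$ hold by definition. The
  restrictions of such a relation over $\tilde\Sigma$ are relations of
  $A$ or $B_{j+1}$, over $\tilde\Sigma$ or over $\Sigma$. By induction
  on the level, for all $j$ simultaneously, these words act trivially.

  With Lemmata~\ref{lem:U} and~\ref{lem:psi}(1), this gives (R1) in
  every $G_j$. Hence $\varphi(s)$ acts as $\eps_{e_0}(s)$. Now (R2),
  (R3) and (R5) are immediate, and (R4) follows from
  Lemma~\ref{lem:psi}(2). By Lemma~\ref{lem:psi}(3) and induction on the
  level, $u^M$ acts trivially as well.

  Since $G_j$ contains $T_j$ and $\eps_{e_0}(G_{j+1})$, we have
  $G_j=G_{j+1}\wr T_j$. So $G_1$ acts on the $J$th level as $W_J$.
\end{proof}

\subsection{Finite quotients}
We now go in the opposite direction, and recover the recursion from the
relations.

\begin{proposition}\label{pr:step}
  Let $E$ be a finite quotient of $\Gamma_j$ with trivial centre, and
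  let $H$ be the image of $\varphi(F)$ in $E$. Then $H$ is perfect, the
  inclusion of $H$ extends from the coordinate $e_0$ to an epimorphism
  $H\wr T_j\to E$, and $H/Z(H)$ is a quotient of $\Gamma_{j+1}$.
\end{proposition}
\begin{proof}
  We are given homomorphisms from $A$ and $B_j$ to $E$, and so elements
  $\omega_z\in E$ for all $z\in X_j^\circ$. By (R2) and
  Lemma~\ref{lem:stab}, the group $\Alt(Y^\circ)$ commutes with
  $\omega_{y_0}$, and $\Alt(Z_j^\circ)$ commutes with $\tau$ and with
  $\Alt(Y^\circ)$. Conjugating $(\tau\omega_{y_0})^2=1$ first by
  $\Alt(Y^\circ)$ and then by $\Alt(Z_j^\circ)$, we get
  $(\omega_y\omega_z)^2=1$ for all $y\in Y^\circ$ and $z\in Z_j^\circ$.
  By Theorem~\ref{th:carm}, the two homomorphisms extend to $T_j$.

  The stabilizer of $e_0$ in $T_j$ is generated by $a_3$, $a_4$ and
  $B_j$. So (R3) and Lemma~\ref{lem:wreath} give a homomorphism
  $\chi:F\wr T_j\to E$ with $\chi\circ\eps_{e_0}=\varphi$. Its image
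  contains $\Sigma$. It contains $\tilde\Sigma_A$ and $\tilde C$ by
  (R5), and hence all of $\tilde\Sigma$, as $C$ generates $B_j$.

  Put $t'=\chi\Psi_j(t)$ and $\zeta=t(t')^{-1}$. By (R4) and
  Lemma~\ref{lem:psi}(2), both $t$ and $t'$ commute with $\tau$, $B_j$
  and $H$, and $t^{-1}t^\kappa=(t')^{-1}(t')^\kappa$. Thus $\zeta$
  commutes with $\kappa$, $\tau$, $B_j$ and $H$, which generate the
  image of $\chi$. Since $E$ is generated by this image and $\zeta$, the
  element $\zeta$ is central. Therefore $\zeta=1$.

  It follows that $\chi$ is onto, and that $w=\chi\Psi_j(w)$ in $E$ for
  every word $w$ over $\Sigma\sqcup\{t\}$. Applying this to $\varphi(s)$
  and using Lemma~\ref{lem:psi}(1), we find $\varphi(s)=\varphi(c_s)$ in
  $E$. So $H$ is perfect.

  Applying it to $u^M$, we find
  \[\prod_{y\in X_j}\chi\eps_y\big(u^M|_y\big)=1.\]
  All factors other than the one at $y$ commute with $\chi\eps_y(F)$, so
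  the factor at $y$ does too. By Lemma~\ref{lem:psi}(3), $\varphi(w)$
  lies in $Z(H)$ for every $w\in\rel\cup\{u^M\}$.

  Next let $w$ be a relation of $A$ over $\Sigma_A$, or a relation of
  $B_j$ over $C$. Since $H$ and $H^\kappa$ commute, (R5) gives
  \[1=\tilde w=\varphi(\widetilde{\iota w})\,\varphi(\iota w)^\kappa.\]
  For the same reason as before, $\varphi(\widetilde{\iota w})$ and
  $\varphi(\iota w)$ lie in $Z(H)$.

  Mark $H/Z(H)$ by $s\mapsto\varphi(s)$. We have shown that it satisfies
  $\rel$, $u^M$, and the relations of $A$ over $\Sigma_A$ and
  $\tilde\Sigma_A$. We have also shown that the hypotheses of
  Proposition~\ref{pr:tower} hold for $\Sigma_B$ and for
  $\tilde\Sigma_B$. So both satisfy the relations of $B_{j+1}$, and all
  the defining relations of $\Gamma_{j+1}$ hold.
\end{proof}

Let $\widehat T_j$ be the double cover of $T_j$, acting on $X_j$ through
$T_j$, and put $\widehat W_J=\widehat T_J\wr\dots\wr\widehat T_1$.

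\begin{theorem}\label{th:quotients}
  Every finite quotient of $\Gamma$ is a quotient of $\widehat W_J$ for
  all sufficiently large $J$.
\end{theorem}
\begin{proof}
  Fix $n$, and take any $J$ with $|T_{J+1}|>n$. Put
  $V_j=\widehat T_J\wr\dots\wr\widehat T_j$ and $V_{J+1}=1$; these groups
  are superperfect by (P3). We show by descending induction on $j$ that
  every quotient $E$ of $\Gamma_j$ of order at most $n$ is a quotient of
  $V_j$. By (P1) and (P2), we may assume that $E$ has trivial centre, so
  that Proposition~\ref{pr:step} applies.

  If $j=J+1$, then the simple group $T_j$ has trivial image in $E$. The
  perfect group $H=H^\kappa$ then commutes with itself, so $E=1$. If
  $j\le J$, then $H/Z(H)$ is a quotient of $V_{j+1}$ by induction. By
  (P2) so is $H$, and $E$ is a quotient of $V_{j+1}\wr\widehat T_j=V_j$.
\end{proof}

\section{Subgroup growth}\label{ss:growth}
Write $\Phi(n)=(\log n/\log\log n)^2$, so that
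$2^{\Phi(n)}=n^{\log n/(\log\log n)^2}$.

\subsection{Review of results on permutation groups}
We need the following facts.
\begin{itemize}
\item[(S1)] The group $\Sym(k)$ has $2^{O(k^2)}$
  subgroups~\cite{pyber}, and each of them is generated by at most $k$
  elements.
\item[(S2)] For large $d$, a subgroup of $\Alt(d)$ of index less than
  $2^{\sqrt d}$ contains the pointwise stabilizer of a set of at most
  $\sqrt d$ points. This is the case $r=\lceil\sqrt d\,\rceil$
  of~\cite[Theorem~5.2A]{dm}.
\item[(S3)] The integer $d$ has $2^{O(\sqrt d)}$ partitions.
\item[(S4)] If a permutation group on $k$ points contains no $3$-cycle,
  then some set of at least $k/2$ points contains the support of none of
  its non-trivial elements.
\end{itemize}
The last one is Bochert's argument. Take a set $\Delta$ of maximal size
that supports no non-trivial element. If $|\Delta|<k/2$, its complement
supports a non-trivial element, which moves some point $z$. The set
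$\Delta\cup\{z\}$ supports another one, which also moves $z$. The two
supports meet only in $z$, so the commutator is a $3$-cycle.

\subsection{Subgroups of wreath products}
Put $a(d)=\log d\,(\log\log d)^4$.

\begin{lemma}\label{lem:count}
  Let $d$ be sufficiently large, and let $\widehat T$ be the double
  cover of $\Alt(d)$. Let $\Lambda$ be a finite group acting on a set
  $V$, with $|V|\le a(d)$ and $\log|\Lambda|\le a(d)$. Put
  $W=\widehat T^V\rtimes\Lambda$. Then, for all $n\ge d$,
  \[\log s_n(W)\le\log s_n(\Lambda)+O(\Phi(n)),\]
  with an absolute implied constant.
\end{lemma}
\begin{proof}
  Write $a=a(d)$. The group $W$ acts on $\Omega=V\times\{1,\dots,d\}$. A
  $3$-cycle in the fibre over $v\in V$ has a unique preimage of order
  $3$ in the factor $\widehat T_v$, which we call its \emph{lift}. The
  lift is the fourth power of every preimage in $\widehat T^V$.

  Let $H\le W$ have index at most $n$. Join two points of $\Omega$ if
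  they are moved by a common $3$-cycle whose lift lies in $H$. Let $\Pi$
  be the partition of $\Omega$ into connected components, which we call
  \emph{blocks}. Then $H$ contains the group $E_\Pi$ generated by the
  lifts of all $3$-cycles supported in blocks, and $H$ is contained in
  the stabilizer $W_\Pi$ of $\Pi$. In particular, the
  $\widehat T^V$-orbit of $\Pi$ has at most $n$ elements.

  Let $V'$ be the set of those $v$ whose fibre is not a single block,
  and let $k$ be the number of blocks over $V'$. For $v\notin V'$ we
  have $\widehat T_v\le E_\Pi$. Hence the group
  $D_\Pi=(W_\Pi\cap\widehat T^V)/E_\Pi$ maps to $\Sym(k)$ with kernel of
  order at most $2^k2^{|V'|}\le4^k$. By (S1) it has $2^{O(k^2)}$
  subgroups, and its order is at most $(4k)^k$.

  Given $\Pi$, the group $H/E_\Pi$ is determined by its image in
  $\Lambda$, its intersection with $D_\Pi$, and preimages of at most $a$
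  generators of that image. The number of $H$ with a given $\Pi$ is
  therefore at most
  \[s_n(\Lambda)\cdot2^{O(k^2)}\cdot(4k)^{ka}.\]
  So it suffices to prove that
  \begin{equation}\label{eq:k}
    k=O(\log n/\log\log n),\qquad ka=O\big(\log n\,(\log\log n)^4\big),
  \end{equation}
  and that there are $n^{O((\log\log n)^2)}$ possibilities for $\Pi$.

  Assume first that $n<2^{\sqrt d}$, so that $\log d>2\log\log n$. Apply
  (S2) to the image of $H\cap\widehat T_v$. For each $v\in V'$, it shows
  that the fibre over $v$ consists of one large block and $k_v$ further
  points, with $1\le k_v\le\sqrt d$. Put $k_*=\sum k_v$. The orbit of
  $\Pi$ has at least $\prod\binom d{k_v}\ge d^{k_*/2}$ elements, so
  \[k\le2k_*\le4\log n/\log d.\]
  As $d\le n$, this gives~\eqref{eq:k}. Moreover, $\Pi$ is determined by
  the $k_*$ further points and their partition into blocks. This leaves
  $d^{O(\log n/\log d)}=n^{O(1)}$ possibilities.

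  Assume next that $n\ge2^{\sqrt d}$, so that $a\le(\log\log n)^2$. By
  (S3), the partitions of $\Omega$ that refine the fibres form
  $2^{O(a\sqrt d)}=n^{O(a)}$ orbits under $\widehat T^V$. Since the
  orbit of $\Pi$ has size at most $n$, there are $n^{O(a)}$
  possibilities for $\Pi$.

  To bound $k$, choose one point in each block over $V'$. Let
  $\overline H$ be the image of $H\cap\widehat T^V$ in $\Alt(d)^V$. It
  contains no $3$-cycle supported on the chosen points. By (S4), some
  set $\Delta$ of $k'\ge k/2$ of these points supports no non-trivial
  element of $\overline H$. Writing $\Delta_v$ for the part of $\Delta$
  over $v$, we obtain
  \[n\ge\prod_{v\in V}|\Alt(\Delta_v)|\ge2^{-a}\prod_{v\in V}|\Delta_v|!
  \ge2^{-a}\,\frac{k'!}{a^{k'}}\ge2^{-a}\Big(\frac{k'}{3a}\Big)^{k'}.\]
  Either $k'\le\sqrt{\log n}$, or $k'/3a\ge(\log n)^{1/3}$. In both
  cases $k=O(\log n/\log\log n)$, and~\eqref{eq:k} follows.
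\end{proof}

\subsection{Subgroup growth of $\Gamma$}
\begin{theorem}\label{th:main}
  The finitely presented group $\Gamma$ has subgroup growth of type
  $n^{\log n/(\log\log n)^2}$.
\end{theorem}
We prove the two bounds separately. Both use the decomposition
\[\widehat W_j=\widehat T_j^{\,X_1\times\dots\times X_{j-1}}
\rtimes\widehat W_{j-1}\]
and its analogue for $W_j$. Since $d_j=6\cdot2^{m_j}+r$ and
$d_{j-1}=m_j+r-2$, we have $\log d_j\sim d_{j-1}$. Hence, for large $j$,
\begin{equation}\label{eq:size}
  d_1\cdots d_{j-1}\le\log|\widehat W_{j-1}|
  \le2\,d_{j-2}^2\,d_{j-1}\log d_{j-1}\le a(d_j).
\end{equation}

\begin{proof}[Proof of the upper bound]
  Let $n$ be large. The subgroups of index at most $n$ in $\Gamma$ all
  contain a common normal subgroup of finite index. By
  Theorem~\ref{th:quotients}, $s_n(\Gamma)\le s_n(\widehat W_J)$ for all
  large $J$.

  Let $j$ be maximal with $d_j\le n$. The group $\widehat T_i$ has no
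  proper subgroup of index less than $d_i$. So a subgroup of index at
  most $n$ in $\widehat W_J$ contains all the factors $\widehat T_i$
  with $i>j$, and $s_n(\widehat W_J)=s_n(\widehat W_j)$.
  By~\eqref{eq:size} we may apply Lemma~\ref{lem:count} twice, which
  gives
  \[\log s_n(\Gamma)\le\log s_n(\widehat W_{j-2})+O(\Phi(n)).\]
  A finite group $\Lambda$ has at most $2^{(\log|\Lambda|)^2}$
  subgroups, and
  $\log|\widehat W_{j-2}|\le a(d_{j-1})=O((\log\log n)^2)$. Therefore
  $\log s_n(\Gamma)=O(\Phi(n))$.
\end{proof}

\begin{proof}[Proof of the lower bound]
  Let $j$ be large, and put $d=d_j$ and $n=d!\,|W_{j-1}|$. The group
  $T_j$ contains an elementary abelian $2$-group of rank
  $\lfloor d/2\rfloor-1$, so it has at least $2^{d^2/20}$ subgroups. The
  kernel of $W_j\to W_{j-1}$ maps onto $T_j$, and the preimages of these
  subgroups have index at most $n$ in $W_j$. By
  Proposition~\ref{pr:onto}, $s_n(\Gamma)\ge2^{d^2/20}$.

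  By~\eqref{eq:size} we have $\log n\sim d\log d$, so
  $\Phi(n)\sim d^2$. Hence $s_n(\Gamma)\ge2^{\Phi(n)/21}$ for infinitely
  many $n$.
\end{proof}

\end{document}
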